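\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\pc}{p_{\mathrm c}}
\newcommand{\Mc}{M_{\mathrm c}}
\newcommand{\La}{\Lambda}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\begin{document}

\title{Lattice embeddings and percolation in a column}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60K35}
\keywords{Lipschitz embedding, percolation, Hex lemma}

\begin{abstract}
Why can $\Z^d$ not be mapped by a Lipschitz injection into its own open
sites, however rare the closed sites may be? Grimmett and Holroyd proved
that it cannot, using random colored surfaces and Tucker's lemma. We give a
short proof that reduces the matter to the absence of percolation in one
dimension: by the Hex lemma, any such map sends a large connected set into
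a straight column of bounded width. We include proofs of the other two
parts of their embedding theorem. As a by-product, we show that a box
needs side length $\exp\{(c+o(1))n^d\}$, with $c>0$, to accommodate a cube
of side $n$. This answers one of their questions on the logarithmic scale.
\end{abstract}

\maketitle

\section{Introduction and results}

\subsection{Preliminaries}

In site percolation on $\Z^D$, the sites are independently \emph{open} with
probability $p$ and \emph{closed} with probability $q:=1-p$. We write $\PP_p$
for the law of the configuration and $W_p(\Z^D)$ for the set of open sites.
The $\ell^1$- and $\ell^\infty$-norms are $\|\cdot\|$ and
$\|\cdot\|_\infty$, the unit coordinate vectors are $e_1,e_2,\ldots$, and
sites $x,y$ are \emph{neighbors} if $\|x-y\|=1$. Let
\[
\La_n:=\{0,1,\ldots,n-1\}^d .
\]
A map $f$ from $\Z^d$, or from a cube in $\Z^d$, to $\Z^D$ is called
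$M$-\emph{Lip} if the images of neighbors are within $\ell^1$-distance $M$.
Any $x,y$ in the domain of such a map satisfy
\begin{equation}\label{lip}
\|f(x)-f(y)\|_\infty\le M\|x-y\|\le dM\|x-y\|_\infty .
\end{equation}

As in \cite{GH}, let $\pc(d,D,M)$ be the infimum of those $p$ for which
there is $\PP_p$-a.s.\ an $M$-Lip injection $\Z^d\to W_p(\Z^D)$. We consider
only $d\le D$, so that $p=1$ has this property. Let $\Mc(d,D)$ be the least
positive integer $M$ with $\pc(d,D,M)<1$, or $\infty$ if there is none.

Nonexistence will be established in finite volume. For given $d,D,M,p$, put
\[
a_n:=\PP_p\bigl(\text{there is an $M$-Lip injection
$f\colon\La_n\to W_p(\Z^D)$ with $f(0)=0$}\bigr).
\]
The probability that some $M$-Lip injection $\Z^d\to W_p(\Z^D)$ sends $0$
to a prescribed site is at most $a_n$, for every $n$. There are countably
many sites, and therefore
\begin{equation}\label{crit}
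\text{if $a_n\to0$ for every $p\in(0,1)$, then $\pc(d,D,M)=1$.}
\end{equation}

\subsection{Main result}

Our purpose is to give a short proof of the following theorem.

\begin{theorem}[Grimmett and Holroyd \cite{GH}]\label{main}
The following hold.
\begin{enumerate}
\item[(a)] If $d\ge1$, then $\pc(d,d+1,2)<1$; thus $\Mc(d,d+1)\le2$.
\item[(b)] If $D\ge2$, then $\pc(2,D,1)=1$; thus $\Mc(2,D)>1$.
\item[(c)] If $d\ge2$ and $M\ge1$, then $\pc(d,d,M)=1$; thus
$\Mc(d,d)=\infty$.
\end{enumerate}
\end{theorem}

The substance of the theorem is part (c), for which the proof in \cite{GH}
is the only earlier one known to us. It applies the Lipschitz surface
theorem of Dirr, Dondl, Grimmett, Holroyd and Scheutzow \cite{DDGHS} to a
renormalized process, so as to arrange closed cubes along a random surface.
A coloring of the open sites is built around that surface. Then $2d$ such
surfaces are assembled to enclose a bounded region, and Tucker's lemma shows
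that an embedded lattice cannot escape from it.

We keep three ideas from \cite{GH}: to color $\Z^{d-1}$ periodically, to pull
a coloring back through the embedding and apply a topological lemma, and to
use closed blocks as obstacles. The new observation is that the obstacles
need not be aligned with one another. A deterministic coloring, defined in
one line, forces a large connected piece of the image into a single column,
and each column can be blocked separately. The random surfaces, the random
coloring and the enclosure all disappear, and (c) no longer depends on (a).
The only nonelementary result used in our proof of Theorem~\ref{main} is
Brouwer's theorem, that a continuous map from a closed cube of $\R^d$ to
itself has a fixed point.

For part (b) we use the rigidity of the unit square noticed in \cite{GH},
and finish with a direct count in place of their lemma on translates of
infinite paths. Part (a) is due to \cite{DDGHS}. For completeness we give a
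condensed form of their proof, for which we claim no novelty.

\subsection{Finite cubes}

Take $d=D$. Let $N(n)$ be the least $N$ such that, with probability at least
$\frac12$, some $M$-Lip injection maps $\La_n$ into the open sites of
$\La_N$. Question 5.1 of \cite{GH} asks for the growth rate of $N(n)$. Our
proof of Theorem~\ref{main}(c) gives an explicit bound on $a_n$, which leads
to the following answer.

\begin{theorem}[Finite cubes]\label{cubes}
Let $d=D\ge2$, $M\ge1$ and $p\in(0,1)$. There is a constant
$\gamma=\gamma(d,M,p)\in(0,\log(1/p)]$ such that, as $n\to\infty$,
\[
a_n=\exp\{-(\gamma+o(1))n^d\},\qquad
N(n)=\exp\{(\gamma/d+o(1))n^d\}.
\]
\end{theorem}

Parts (b), (c) and (a) of Theorem~\ref{main} are proved in
Sections~\ref{nn}, \ref{equal} and~\ref{extra}, which are independent of one
another. Theorem~\ref{cubes} plays no part in those proofs, and is deduced in
Section~\ref{finite}. We end with two questions.

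\section{Nearest-neighbor maps}\label{nn}

\begin{proof}[Proof of Theorem \ref{main}\textup{(b)}]
Let $d=2$, $M=1$ and $p\in(0,1)$. Two distinct sites of $\Z^D$ have at most
two common neighbors, because a nonzero vector is an ordered sum of two
vectors from $\{\pm e_1,\ldots,\pm e_D\}$ in at most two ways.

A $1$-Lip injection $f\colon\La_n\to\Z^D$ sends neighbors to neighbors. Hence
$f(i+1,j+1)$ is the unique common neighbor of $f(i+1,j)$ and $f(i,j+1)$ other
than $f(i,j)$. By induction on $i+j$, the map $f$ is determined by its
values on the two coordinate axes. So at most $(2D)^{2n}$ such maps have
$f(0)=0$. Each has an image of $n^2$ sites, whence
\[
a_n\le(2D)^{2n}p^{n^2}\to0 .
\]
Now apply \eqref{crit}.
\end{proof}

\section{Equal dimensions}\label{equal}

Throughout this section $d=D\ge2$, $M\ge1$ and $p\in(0,1)$ are fixed, and
$J:=dM$.

Here is the plan. With $d$ colors one can color $\Z^{d-1}$ so that each color
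class falls into bounded, well-separated pieces. Ignoring the last
coordinate, we obtain a coloring of $\Z^d$ whose pieces lie in columns. An
embedding transfers this coloring to $\La_n$, where $d$ colors are too few to
avoid a large connected set of a single color. The image of that set lies in
one column. But a column is essentially one-dimensional, so its open clusters
are small.

A set $A\subseteq\Z^d$ is $r$-\emph{connected} if one can pass between any
two of its sites, within $A$, by steps of $\ell^\infty$-length at most $r$.
The \emph{column} around $z\in\Z^d$ is
\[
C(z):=\{y\in\Z^d: |y_i-z_i|\le dJ\text{ for }i=1,\ldots,d-1\}.
\]
A \emph{thread at} $z$ is a $J$-connected set $A$ with
$z\in A\subseteq C(z)$. It is \emph{open} if all its sites are open. The
proof has one deterministic and one probabilistic ingredient.

\begin{prop}[Threads in the image]\label{long}
If $f\colon\La_n\to\Z^d$ is an $M$-Lip injection, then $f(\La_n)$ contains a
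thread with at least $n$ sites.
\end{prop}

\begin{prop}[Open threads]\label{short}
Let $V:=J(2dJ+1)^{d-1}$. For every $z\in\Z^d$, the probability that there is
an open thread at $z$ with at least $n$ sites is at most
$2(1-q^V)^{\lfloor n/(2V)\rfloor}$.
\end{prop}

The first of these rests on a classical fact about the game of Hex. Both the
statement and the method of deriving it from Brouwer's theorem are taken from
Gale \cite{Gale}.

\begin{lemma}[Hex lemma]\label{hex}
If each site of $\La_n$ is given one of the colors $1,\ldots,d$, then some
$1$-connected set of at least $n$ sites has a single color.
\end{lemma}

\begin{proof}
Suppose not. The \emph{cluster} of a site is the largest $1$-connected set
of a single color that contains it. For a site $x$ of color $j$, define
\[
v(x):=\begin{cases}
+e_j&\text{if the cluster of $x$ meets the face }\{y: y_j=0\},\\
-e_j&\text{otherwise.}
\end{cases}
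\]
Clusters have fewer than $n$ sites, so $x_j<n-1$ in the first case. In the
second case $x_j>0$. Thus $x+v(x)\in\La_n$ in both.

For $t$ in the solid cube $Q:=[0,n-1]^d$ and $x\in\La_n$, let
$w_x(t):=\prod_{i}\max\{0,1-|t_i-x_i|\}$. These are the weights of
multilinear interpolation, and they satisfy $\sum_xw_x(t)=1$ and
$\sum_xw_x(t)x=t$. By convexity, the continuous map
\[
t\mapsto\sum_xw_x(t)\bigl(x+v(x)\bigr)=t+\sum_xw_x(t)v(x)
\]
takes $Q$ to itself, and so has a fixed point $t$. Then
$\sum_xw_x(t)v(x)=0$, so there are sites $x,y$ of positive weight with
$v(x)=e_j$ and $v(y)=-e_j$ for some $j$. Both have color $j$. Both are at
$\ell^\infty$-distance less than $1$ from $t$, so $\|x-y\|_\infty\le1$. They
therefore have the same cluster, which contradicts $v(x)\ne v(y)$.
\end{proof}

The coloring used next is a standard one from the theory of asymptotic
dimension; see \cite{Gromov} and, for related colorings of product graphs,
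\cite{EW}. Pulling such colorings back is also the reason why asymptotic
dimension is monotone under Lipschitz injections of bounded-degree graphs
\cite{BST}.

\begin{proof}[Proof of Proposition \ref{long}]
For $s\in\Z$, let $\rho(s)\in\{1,\ldots,d\}$ be congruent to
$\lfloor s/J\rfloor$ modulo $d$. Give $z\in\Z^d$ the color
\[
\alpha(z):=\min\bigl(\{1,\ldots,d\}\setminus
\{\rho(z_1),\ldots,\rho(z_{d-1})\}\bigr),
\]
which exists because at most $d-1$ values are excluded. Apply
Lemma~\ref{hex} to the coloring $\alpha\circ f$, and let $A$ be the image
under $f$ of the resulting set. Then $\alpha$ has a constant value $j$ on
$A$. Also $|A|\ge n$ since $f$ is injective, and $A$ is $J$-connected
by~\eqref{lip}.

The set $\rho^{-1}(j)$ consists of runs of $J$ consecutive integers,
separated by gaps of $(d-1)J$ integers. Fix $i\le d-1$. The $i$th coordinate
of a site of $A$ never lies in a run, and a step of length at most $J$ cannot
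jump over a run. Hence the $i$th coordinates of all sites of $A$ lie in the
same gap. It follows that $A\subseteq C(z)$ for any $z\in A$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{short}]
We may take $z=0$, and assume that $m:=\lfloor n/(2V)\rfloor\ge1$. Divide
$C(0)$ into the layers
\[
L_k:=\{y\in C(0):\lfloor y_d/J\rfloor=k\},\qquad k\in\Z,
\]
each of which has $V$ sites. A step of length at most $J$ cannot jump over a
layer, so the indices of the layers met by a thread at $0$ form an interval
containing $0$. If the thread has at least $n$ sites, this interval has at
least $n/V\ge2m$ elements. The thread then meets all of $L_1,\ldots,L_m$, or
all of $L_{-1},\ldots,L_{-m}$. Each layer contains an open site with
probability $1-q^V$, independently of the other layers, and the bound
follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}\textup{(c)}]
Let $f\colon\La_n\to W_p(\Z^d)$ be an $M$-Lip injection with $f(0)=0$. By
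\eqref{lip}, its image lies in $\{z:\|z\|_\infty\le J(n-1)\}$, a set of at
most $(2Jn)^d$ sites. By Proposition~\ref{long}, at one of these sites there
is an open thread with at least $n$ sites. Proposition~\ref{short} now gives
\begin{equation}\label{bound}
a_n\le 2(2Jn)^d(1-q^V)^{\lfloor n/(2V)\rfloor}.
\end{equation}
This tends to $0$, and \eqref{crit} completes the proof.
\end{proof}

\section{One extra dimension}\label{extra}

The following argument is that of \cite{DDGHS}, with the reduced set of steps
suggested at the end of Section 4 of that paper.

\begin{proof}[Proof of Theorem \ref{main}\textup{(a)}]
Let $q<(2d+1)^{-2}$, and write the sites of $\Z^{d+1}$ as $(u,h)$ with
$u\in\Z^d$ and $h\in\Z$. From $(u,h)$, a \emph{walk} may step \emph{up} to
$(u,h+1)$, or \emph{down} to $(u',h-1)$ for any neighbor $u'$ of $u$. It is
\emph{admissible} if each of its up-steps starts at a closed site. Let $R$ be
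the set of endpoints of admissible walks that start in $\Z^d\times\{0\}$,
including walks of length zero.

If $(u,h)\in R$ and $h\ge0$, a shortest admissible walk from
$\Z^d\times\{0\}$ to $(u,h)$ repeats no site. If it has $k$ down-steps, then
it has $h+k$ up-steps, which start at distinct closed sites. At most
$(2d+1)^{h+2k}$ walks of length $h+2k$ end at $(u,h)$. Therefore
\[
\sum_{h\ge0}\PP_p\bigl((u,h)\in R\bigr)
\le\sum_{h,k\ge0}(2d+1)^{h+2k}q^{h+k}<\infty .
\]
Hence $F(u):=\max\{h:(u,h)\in R\}$ exists a.s.\ for all $u$. The site
$(u,F(u))$ is open, since otherwise an up-step would put $(u,F(u)+1)$ in $R$.
If $u,u'$ are neighbors, a down-step shows that $F(u')\ge F(u)-1$, and by
symmetry $|F(u)-F(u')|\le1$. So $u\mapsto(u,F(u))$ is a $2$-Lip injection
into $W_p(\Z^{d+1})$, and $\pc(d,d+1,2)\le1-(2d+1)^{-2}$.
\end{proof}

\section{Embeddings of finite cubes}\label{finite}

We shall use the inequality of van den Berg and Kesten \cite{BK} in the
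following form. Let $E_1,\ldots,E_r$ be increasing events that depend on
finitely many sites. Say that they \emph{occur disjointly} if there are
pairwise disjoint sets $S_1,\ldots,S_r$ of open sites such that $E_i$ holds
in every configuration in which $S_i$ is open. Then the probability of
disjoint occurrence is at most $\prod_i\PP_p(E_i)$.

\begin{proof}[Proof of Theorem \ref{cubes}]
Let $n\ge k\ge1$ and $m:=\lfloor n/k\rfloor$, so that $\La_n$ contains the
disjoint cubes $ku+\La_k$ for $u\in\La_m$. If $f$ is as in the definition of
$a_n$, then $g(u):=f(ku)$ is a $kM$-Lip map on $\La_m$ with $g(0)=0$. Such a
map is determined by its increments along a spanning tree of $\La_m$, so
there are at most $(2kM+1)^{dm^d}$ possibilities for $g$.

Fix one of them, and let $E_u$ be the event that some $M$-Lip injection
$\La_k\to W_p(\Z^d)$ sends $0$ to $g(u)$. This event is increasing, depends
on finitely many sites, and has probability $a_k$. If $g$ arises from $f$,
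then the sets $f(ku+\La_k)$ show that the $E_u$ occur disjointly. Hence
\[
a_n\le b_k^{\,m^d},\qquad\text{where }b_k:=(2kM+1)^da_k .
\]
The identity map shows that $a_n\ge p^{n^d}$ for all $n$. Letting
$n\to\infty$, we obtain
\[
\limsup_{n\to\infty}n^{-d}\log a_n\le k^{-d}\log b_k\qquad(k\ge1).
\]
The right side differs from $k^{-d}\log a_k$ by $o(1)$ as $k\to\infty$.
Taking the lower limit in $k$, we see that $n^{-d}\log a_n$ converges to a
limit $-\gamma\ge\log p$. By \eqref{bound} we have $b_k<1$ for large $k$, so
$\gamma>0$.

It remains to compare $N(n)$ with $a_n$. A union bound over the image of $0$
gives $N(n)^da_n\ge\frac12$. In the other direction, the event defining $a_n$
involves only the sites of a cube of side $2Jn$, where $J=dM$. Let
$s:=\lceil a_n^{-1/d}\rceil$, and divide $\La_{2Jns}$ into $s^d$ cubes of
side $2Jn$. By independence, the probability that none of them contains an
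open $M$-Lip injective image of $\La_n$ is at most
$(1-a_n)^{s^d}\le e^{-1}<\frac12$. Thus
\[
(2a_n)^{-1/d}\le N(n)\le2Jn\lceil a_n^{-1/d}\rceil,
\]
and so $n^{-d}\log N(n)\to\gamma/d$.
\end{proof}

\section{Open questions}

\begin{enumerate}
\item[6.1.] For fixed $d$ and $p$, what is the order of $\gamma(d,M,p)$ as
$M\to\infty$? We have made no attempt to optimize the width of the columns.

\item[6.2.] How large is the correction $\log a_n+\gamma n^d$? In particular,
is it $O(n^{d-1})$?
\end{enumerate}

\end{document}
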